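\documentclass[prd,aps,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\STr}{\mathop{\rm STr}\nolimits}
\newcommand{\D}{{\cal D}}
\newcommand{\ap}{|{\bf p}|}

\begin{document}

\title{Power Corrections to the Hard-Loop Effective Action\\ of Anisotropic Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the hard-loop effective action of a homogeneous, momentum-anisotropic quark-gluon plasma to all orders in the ratio of soft to hard momenta. We show that the medium-dependent one-loop action, with any number of soft gluon and quark legs, is a geometric series in the inverse gauge-covariant line derivative, each term of which is manifestly gauge invariant. The first charge-conjugation-even correction to the gluonic Braaten-Pisarski action is obtained in closed form, and it generates all $n$-gluon vertices of that order. For each retarded vertex the series converges once the partons are sufficiently hard. For the induced current it is an asymptotic expansion in smooth gluon fields of any fixed strength, and it is generated by local transport equations. For gluon fields that depend on a single coordinate every order of the action is local.
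\end{abstract}
\maketitle

\section{Introduction}

Soft fields in a weakly coupled quark-gluon plasma interact through loops of hard partons. In equilibrium these hard thermal loops (HTL) are generated by the effective action of Taylor and Wong \cite{TW}, which Braaten and Pisarski \cite{BP} brought to a manifestly gauge-invariant form. Mr\'owczy\'nski, Rebhan and Strickland \cite{MRS} showed that the latter form also holds for a homogeneous plasma with an anisotropic momentum distribution, see also \cite{Pisarski}. Their hard-loop action underlies the study of non-abelian plasma instabilities \cite{review}. It is, however, only the first term of an expansion in which the soft momenta $k$ and the fields $gA$ are small compared with the parton momenta $p$. The further terms, called power corrections, enter calculations beyond leading order, and they gain importance as an unstable field grows.

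Several pieces of this expansion are known, mostly in equilibrium. At relative order $1/p$, B\"odeker and Laine \cite{BL} found the gluonic operator which is odd under charge conjugation. At order $1/p^2$, Brandt and Frenkel \cite{BF} extracted the $\ln T$ terms of the two- and three-gluon functions, and the gluon self-energy was completed in Refs.~\cite{Ekstedt,Gorda}. In QED, Carignano, Manuel and Soto \cite{CMS}, building on Ref.~\cite{MSS}, wrote down Lagrangians which reproduce the corrected photon and electron self-energies. As they point out, the ordering of the covariant derivatives in their electron term is not fixed by that calculation. More recently the correction to the electron-photon vertex has been computed \cite{Hataei}, and the quadratic photon action has been found without a soft expansion \cite{HK}. Out of equilibrium, higher orders in the field have been derived from classical transport theory for special translation-invariant configurations \cite{MM}. To our knowledge, no non-abelian action generating all $n$-point functions at order $1/p^2$ or beyond has been given, even in equilibrium. The purpose of this paper is to construct it to all orders and for arbitrary anisotropy.

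We use two established ideas. One is to represent the loop by forward scattering amplitudes \cite{Barton,FT}. The other is to evaluate each amplitude in the gauge $p\cdot A=0$, as was done at leading order in Refs.~\cite{FT,EHZ} and at order $1/p$ in Ref.~\cite{BL}. We show that this step can be carried out covariantly and exactly, also in the presence of soft quarks, which leads to the action (\ref{main}). We then reduce its gluonic part through order $1/p^2$ to the explicit form (\ref{Lglue})--(\ref{sigma}). Next we derive the corresponding transport equations and bound the error made by truncating them. Finally, we discuss two situations in which the corrections become local, and we give the self-energies and the correction to the triple-gluon vertex.

\section{Effective action}
\label{sec:action}

We first express the one-loop action through forward amplitudes of second-order wave operators. We then compute these amplitudes in terms of covariant quantities.

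The metric is $(+---)$ and all actions carry their Minkowski sign. The partons are massless and unpolarized. Their color-neutral distributions $n_g({\bf p})$, $n({\bf p})$ and $\bar n({\bf p})$ fall off rapidly at large momenta and are otherwise arbitrary. We write $\int_{\bf p}=\int d^3p/(2\pi)^3$ with $p_0=\ap$, and we absorb the coupling $g$ into the soft fields $A_\mu=gA^a_\mu T^a$ and $\Psi$. Then
\beq
\pi_\mu=i\partial_\mu+A_\mu\,,\qquad [\pi_\mu,\pi_\nu]=iF_{\mu\nu}\,,\qquad
\D_\mu Z=\partial_\mu Z-i[A_\mu,Z]\,.
\eeq
The $N_f$ quark flavors and their charge conjugates are combined into one Majorana multiplet, on which $T^a={\rm diag}(t^a,-t^{aT})$.

The hard gluons are quantized in the background Feynman gauge \cite{Abbott}, and the ghosts carry the distribution $n_g$, as in Ref.~\cite{MT}. The wave operators of gluons, quarks and ghosts are
\beq\label{Hs}
H_s=\pi^2+M_s^{\mu\nu}F_{\mu\nu}\,,\qquad s=g,q,c\,.
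\eeq
Here $(M_g\cdot F)^\alpha{}_\beta=2iF^\alpha{}_\beta$, $M_q^{\mu\nu}=\sigma^{\mu\nu}/2$ so that $H_q=(\gamma\cdot\pi)^2$, and $M_c=0$. The spin traces are
\beq\label{spin}
\tr 1=d_s\,,\qquad \tr M^{\mu\nu}=0\,,\qquad
\tr M^{\mu\nu}M^{\rho\sigma}=\kappa_s\,(g^{\mu\rho}g^{\nu\sigma}-g^{\mu\sigma}g^{\nu\rho})\,,
\eeq
with $(d_s,\kappa_s)=(4,2)$, $(4,1)$ and $(1,0)$, respectively. A soft quark field mixes hard gluons and quarks, whose linearized field equations are given by the supermatrix
\beq
{\cal K}=\begin{pmatrix}H_g&-\bar B\\ B&\gamma\cdot\pi\end{pmatrix},\qquad
B^{\nu b}=\gamma^\nu T^b\Psi\,,\qquad \bar B^{\mu a}=\bar\Psi\gamma^\mu T^a .
\eeq
The one-loop action is $\frac i2\STr\ln{\cal K}-i\Tr\ln H_c$.

In the medium the scalar propagator $G=1/p^2$ acquires the term $\delta G=\mp2\pi i\,\delta(p^2)N$. For gluons the upper sign applies and $N=n_g$. For quarks the lower sign applies and $N={\rm diag}(n,\bar n)$. By the effective action $S$ we mean the part linear in $\delta G$, the vacuum part being the usual one.

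This $S$ contains the entire medium dependence of the one-loop retarded response. To see this, write ${\cal K}={\cal K}_0+W$, with free propagator $\hat G$. The induced sources are $\frac i2\STr\delta W\,{\cal G}$, where ${\cal G}$ is the symmetrized propagator in the background. Since the fluctuations obey linear equations, the medium part of ${\cal G}$ is exactly $(1+\hat G_RW)^{-1}\delta\hat G\,(1+W\hat G_A)^{-1}$. On the other hand, $S$ contains $\frac i2\STr\delta\hat G\,W(1+\hat GW)^{-1}$, and
\beq
\delta\big[W(1+\hat GW)^{-1}\big]=(1+W\hat G)^{-1}\,\delta W\,(1+\hat GW)^{-1}.
\eeq
The response is thus the variation of $S$, with retarded propagators on one side of the varied leg and advanced ones on the other. This amounts to $k^0\to k^0+i\epsilon$ on all the other legs. The ghost loop is treated in the same way.

To pass to second-order operators, let $\Omega={\rm diag}(1,\gamma\cdot\pi)=\Omega_0+\delta\Omega$ and ${\cal H}={\cal K}\Omega=-\partial^2+V$. We have $\hat G=\Omega_0G$, and $\Omega_0G{\cal K}_0=1$ holds also in the medium because $p^2\delta G=0$. Hence
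\beq
1+VG=(1+W\Omega_0G)(1+{\cal K}_0\,\delta\Omega\,G)\,.
\eeq
The second factor acts on quarks only and does not contain $\Psi$. At $\Psi=0$ the quark blocks of the two factors have the same $\Tr\ln$, by cyclicity. Therefore $\STr\ln{\cal K}=\STr\ln{\cal H}+\frac12\Tr\ln H_q$.

For any operator $H=-\partial^2+V$, define the forward amplitude
\beq\label{T}
{\cal T}_H(p)=\int_x e^{ip\cdot x}\,V(1+GV)^{-1}e^{-ip\cdot x},
\eeq
which is a matrix in spin and color. The sign of $\delta G$ for quarks cancels the sign in the supertrace. The two energy shells contribute equally, because ${\cal K}$, $H_q$ and $H_c$ are symmetric operators on real multiplets. We thus arrive at
\beq\label{ST}
S=\int_{\bf p}\frac1{2\ap}\Big\{\tr N{\cal T}_{\cal H}-\tfrac12\tr N{\cal T}_{H_q}-2n_g\tr{\cal T}_{H_c}\Big\}\,.
\eeq
All three operators have the form $H=\pi^2+E+C^\mu\pi_\mu$, with covariant matrix fields $E$ and $C^\mu$. For $H_s$ we have $E=M_s\cdot F$ and $C=0$, while for ${\cal H}$
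\beq
E=\begin{pmatrix}M_g\cdot F&0\\ B&M_q\cdot F\end{pmatrix},\qquad
C^\mu=\begin{pmatrix}0&-\bar B\gamma^\mu\\0&0\end{pmatrix}.
\eeq

Let us now compute $\tr N{\cal T}_H$ for such an operator. The inverse of the line derivative $\Delta\equiv p\cdot\D$ will appear, and we give it a precise meaning by working with one vertex at a time. To extract the $m$-point vertex, $m\ge2$, we take the soft fields to be a sum of $m$ plane waves $\alpha_ie^{-ik_i\cdot x}$ with $\sum_ik_i=0$ and nilpotent amplitudes, $\alpha_i^2=0$. Every function of the fields is then a finite sum of monomials $\alpha_Ie^{-ik_I\cdot x}$, where $I\subset\{1,\dots,m\}$, $\alpha_I=\prod_{i\in I}\alpha_i$ and $k_I=\sum_{i\in I}k_i$.

We call the term with $I=\{1,\dots,m\}$ the top term. It is constant, it is annihilated by multiplication with any field, and it is the term that $\int_x$ extracts. Equality up to top terms is denoted by $\simeq$. The vertices are rational functions, so it suffices to consider generic momenta, for which $p\cdot k_I\ne0$ and $2p\cdot k_I+k_I^2\ne0$ for all nonempty proper $I$. On functions without a field-independent term, $\Delta$ is then triangular with nonzero diagonal and can be inverted up to top terms. Its inverse is the usual expansion in powers of $p\cdot A$.

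Let $H_p=e^{ip\cdot x}He^{-ip\cdot x}$, whose free part is $2ip\cdot\partial-\partial^2$. Up to a top term, the matrix $X=e^{ip\cdot x}(1+GV)^{-1}e^{-ip\cdot x}$ is the only solution of
\beq\label{X}
H_pX\simeq0\,,\qquad X=1+O(\alpha)\,.
\eeq
The free part of $H_p$ produces no top term, so that
\beq\label{TX}
{\cal T}_H=\int_xH_pX\,.
\eeq
The top term of $X$ drops out of this expression.

Next, let $U=1+O(\alpha)$ be the Wilson line defined by $p\cdot\pi\,U\simeq0$, and set $a_\mu=(\pi_\mu U)U^{-1}$. For any matrix $Z$,
\beq\label{P}
\pi_\mu(ZU)=(P_\mu Z)\,U\,,\qquad P_\mu Z\equiv i\D_\mu Z+Za_\mu\,.
\eeq
By construction $p\cdot a$ is a top term. Its color trace is $ip\cdot\partial\ln\det U$, which has no top term, and so $\tr N\,p\cdot a=0$. Applying $[p\cdot\pi,\pi_\mu]=ip^\nu F_{\nu\mu}$ to $U$ and using (\ref{P}), we find
\beq\label{a}
\Delta a_\mu=p^\nu F_{\nu\mu}\,,\qquad\mbox{that is,}\qquad
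a_\mu\simeq\frac1{p\cdot\D}\,p^\nu F_{\nu\mu}\,.
\eeq
Thus $a_\mu$ is a covariant field, homogeneous of degree zero in $p$.

Substituting $X=YU$ gives
\beq\label{Q}
H_pX=\big(2i\Delta Y+2Y\,p\cdot a+QY\big)U\,,\qquad
Q\equiv P^2+E+C^\mu(p_\mu+P_\mu)\,.
\eeq
Equation (\ref{X}) becomes $2i\Delta Y+QY\simeq0$, which is solved by
\beq\label{Y}
Y=\sum_{j=0}^\infty Y_j\,,\qquad Y_j=(-\rho\,Q)^j\,1\,,\qquad \rho\equiv\frac1{2i\,p\cdot\D}\,.
\eeq
The bracket in (\ref{Q}) is then a top term, so the factor $U$ can be omitted. Under $\int_x\tr N$ the first term of the bracket is a total derivative, since $N$ commutes with the color generators, and the second term vanishes. Hence $\tr N{\cal T}_H=\int_x\tr N\,QY$. Top terms of $a_\mu$ and $Y$ do not contribute to $QY$.

Collecting these results, the effective action to all orders in the power expansion is
\beq\label{main}
\boxed{\;S=\int_x\int_{\bf p}\frac1{2\ap}\sum_{j=0}^\infty
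\tr\Big\{N\,Q_{\cal H}(-\rho Q_{\cal H})^j1-\tfrac12N\,Q_q(-\rho Q_q)^j1-2n_g\,Q_c(-\rho Q_c)^j1\Big\}\;}
\eeq
where $Q_{\cal H}$, $Q_q$ and $Q_c$ are the operators (\ref{Q}) belonging to ${\cal H}$, $H_q$ and $H_c$. The Wilson line has disappeared. Each term is a trace built from $F_{\mu\nu}$, $\Psi$, $\D_\mu$ and $(p\cdot\D)^{-1}$, so it is gauge invariant by itself, for every ${\bf p}$.

For $\Psi=0$ the $j$-th term of the sum is of order $p^{-j}$. With soft quarks, $Q_{\cal H}$ contains one power of $p$ together with each $\bar\Psi$, and the trace pairs each such factor with another factor containing $\Psi$. The order $p^{-r}$ therefore receives contributions only from $j\le2r+1$, and it contains at most $2r+2$ quark fields. Every order is a finite expression.

The series is more than formal. On the monomials $\alpha_I$ the operator $\rho Q$ is a finite triangular matrix with diagonal entries $k_I^2/(2p\cdot k_I)$. The sum (\ref{Y}) converges geometrically when all these entries have modulus less than one. Suppose that ${\rm Im}\,k_i^0\ge\gamma_0>0$ for $i<m$, as in the retarded response to growing modes. Then $|p\cdot k_I|\ge\gamma_0\ap$ for all nonempty proper $I$, and the series converges to the exact one-loop integrand for
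\beq
\ap>\max_I\frac{|k_I^2|}{2\gamma_0}\,.
\eeq
Since $S$ is linear in the distributions, one may expand their hard part and keep (\ref{ST}) for the rest. Alternatively, small momenta may be regulated dimensionally, because the derivation holds in $d$ spatial dimensions with $d_g=d+1$.

\section{Explicit form of the first corrections}
\label{sec:explicit}

We begin with $\Psi=0$, where ${\cal H}$ splits into $H_g$ and $H_q$. It is convenient to introduce
\beq\label{defs}
\nabla_\mu Z=\D_\mu Z+i[a_\mu,Z]\,,\qquad
\varphi=\frac1\Delta\,\D\cdot a\,,\qquad u=\frac1\Delta\,a^2\,,\qquad
\Phi_{\mu\nu}=\frac1\Delta F_{\mu\nu}\,.
\eeq
The derivative $\nabla$ obeys the Leibniz rule and can be integrated by parts under the trace. Moreover $p\cdot\nabla=\Delta$, $\nabla\cdot a=\D\cdot a=\Delta\varphi$, and $P_\mu Z=i\nabla_\mu Z+a_\mu Z$. With $b=a^2+M\cdot F$ and $w=\Delta^{-1}b=u+M\cdot\Phi$ we get
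\beq
QZ=-\nabla^2Z+2ia\cdot\nabla Z+(b+i\Delta\varphi)Z\,,\qquad Y_1=\tfrac i2(w+i\varphi)\,.
\eeq
A bar will denote Hermitian conjugation for real fields, taken with the Minkowski metric or with $\gamma^0$ in spin space. Both $Q$ and $\rho$ are symmetric with respect to $\int_x\tr\bar Z_1Z_2$.

The term $j=0$ is $\int_x\tr b$. The term $j=1$ is
\beq
\frac i2\int_x\tr\,(b-i\Delta\varphi)(w+i\varphi)=-\int_x\tr\,b\varphi\,,
\eeq
because $\tr bw=\frac12\Delta\tr w^2$ and $\tr\varphi\Delta\varphi$ are total derivatives. The term $j=2$ equals $\int_x\tr\bar Y_1QY_1$. In terms of the bilinear form
\beq
(Z_1,Z_2)\equiv\int_x\tr Z_1QZ_2=\int_x\tr\Big\{\nabla Z_1\cdot\nabla Z_2
+ia^\mu\big[(\nabla_\mu Z_2)Z_1-Z_2\nabla_\mu Z_1\big]+bZ_2Z_1\Big\},
\eeq
it is one quarter of the sum of
\begin{align}
(\varphi,\varphi)&=\int_x\tr\big\{\nabla\varphi\cdot\nabla\varphi+ia^\mu[\nabla_\mu\varphi,\varphi]+b\varphi^2\big\},\nonumber\\
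(w,w)&=\int_x\tr\big\{\nabla w\cdot\nabla w+ia^\mu[\nabla_\mu w,w]\big\},\nonumber\\
i(w,\varphi)-i(\varphi,w)&=\int_x\tr\big\{a^\mu\{\varphi,\nabla_\mu w\}-a^\mu\{\nabla_\mu\varphi,w\}+ib[\varphi,w]\big\}\nonumber\\
&=\int_x\tr\big\{-2a^\mu\{\nabla_\mu\varphi,w\}+b\varphi^2+ib[\varphi,w]\big\}.
\label{pieces}
\end{align}
In the second line we dropped $\tr bw^2=\frac13\Delta\tr w^3$. In the last step we integrated by parts and used $-\int_x\tr(\Delta\varphi)\{\varphi,w\}=-\int_x\tr w\,\Delta(\varphi^2)=\int_x\tr b\varphi^2$.

No term cubic in the spin matrices remains, so the traces (\ref{spin}) suffice. The three orders are $d_s\ell_0$, $d_s\ell_1$ and $d_s\ell_2+\kappa_s\sigma$, with the densities given below. Passing to the conjugate representation, $A\to-A^T$, changes the sign of $\tr\ell_1$ and leaves the other traces unchanged. Adding gluons, ghosts, quarks and antiquarks, we obtain
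\begin{align}
{\cal L}^{(A)}=\int_{\bf p}\frac1\ap\Big\{&\,n_g\tr_A\big[\ell_0+\ell_2+\sigma\big]
+N_f(n+\bar n)\tr_F\big[\ell_0+\ell_2+\tfrac14\sigma\big]\nonumber\\
&+N_f(n-\bar n)\tr_F\ell_1+O(p^{-3})\Big\}\,.
\label{Lglue}
\end{align}
The traces are over adjoint and fundamental color, and
\begin{align}
\ell_0&=a^2\,,\qquad\qquad \ell_1=-a^2\varphi\,,\label{l01}\\
\ell_2&=\tfrac14\Big(\nabla\varphi\cdot\nabla\varphi+\nabla u\cdot\nabla u
+ia^\mu[\nabla_\mu\varphi,\varphi]+ia^\mu[\nabla_\mu u,u]\nonumber\\
&\qquad\quad-2a^\mu\{\nabla_\mu\varphi,u\}+2a^2\varphi^2+ia^2[\varphi,u]\Big)\,,\label{l2}\\
\sigma&=\tfrac12\Big(\nabla_\lambda\Phi_{\mu\nu}\nabla^\lambda\Phi^{\mu\nu}
+ia^\lambda[\nabla_\lambda\Phi_{\mu\nu},\Phi^{\mu\nu}]+iF_{\mu\nu}[\varphi,\Phi^{\mu\nu}]\Big)\,.\label{sigma}
\end{align}
A parton of helicity $\pm h$ thus contributes $\ell_2+h^2\sigma$. In $d$ spatial dimensions the densities $\ell_j$ in the gluon term are multiplied by $(d-1)/2$.

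The density $\ell_0$ gives the gluonic hard-loop action,\footnote{With $f=2N_f(n+\bar n)+4N_cn_g$ and $g$ restored, it reads $\frac14g^2\int_{\bf p}(f/\ap)\,a^c\cdot a^c$. This normalization reproduces the polarization tensor of Ref.~\cite{MRS}. The prefactor printed in the gluonic action there is twice as large.} and $\ell_1$ is the operator of Ref.~\cite{BL}, now with an anisotropic weight. The new terms are $\ell_2$ and $\sigma$. Note that $\ell_2$ has quartic terms even for commuting fields. The method of Refs.~\cite{BP,MRS}, which covariantizes the quadratic action, would miss them.

We turn to the terms bilinear in $\Psi$. Let $Y_g$ and $Y_q$ be the series (\ref{Y}) for $H_g$ and $H_q$, and let
\beq
R_s=(2i\Delta+Q_s)^{-1}=\rho-\rho Q_s\rho+\rho Q_s\rho Q_s\rho-\cdots .
\eeq
To first order in $\Psi$, the off-diagonal blocks of $Y$ are $-R_qBY_g$ and $R_g\bar B\,\gamma\cdot(p+P)Y_q$. We insert them into the diagonal blocks of (\ref{Q}) and multiply from the left by $\bar Y_g$ or $\bar Y_q$, which leaves a top term unchanged. Since $2i\Delta+Q_s$ is symmetric and annihilates $Y_s$ up to top terms, the second-order corrections to the diagonal blocks of $Y$ drop out of the integrated trace. What remains is
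\beq\label{Lquark}
{\cal L}^{(\Psi)}=\int_{\bf p}\frac1{2\ap}\tr\Big\{n_g\,\bar Y_g\,\bar B\,\gamma\cdot(p+P)\,R_q\,B\,Y_g
+N\,\bar Y_q\,B\,R_g\,\bar B\,\gamma\cdot(p+P)\,Y_q\Big\}\,,
\eeq
where operators act on everything to their right. Setting $Y\to1$, $R\to\rho$ and $p+P\to p$, and returning to an unrescaled Dirac field, we recover the quark action of Ref.~\cite{MRS},
\beq
-\frac{g^2C_F}4\int_{\bf p}\frac{2(n+\bar n)+4n_g}{\ap}\;\bar\Psi\,\frac{\gamma\cdot p}{p\cdot\pi}\,\Psi\,.
\eeq
Keeping the first three terms of each $Y$ and $R$ gives the corrections through order $1/p^2$. Equation (\ref{Lquark}) fixes the operator ordering that was left open in Ref.~\cite{CMS}, and it includes the Pauli terms $M\cdot F$, to which the self-energy is blind.

\section{Equivalence with gauge-covariant transport equations}

The restriction to generic momenta corresponds to the restriction in Refs.~\cite{BI,MRS} to fields on which $p\cdot\D$ has no kernel. For the induced current it can be removed, and no expansion in the field is needed. Let $\Psi=0$, and let $A_\mu$ be smooth, of compact support in space-time, and of any strength.

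The fields $a_\mu$ and $Y_j$ are now defined by the local equations
\beq\label{transport}
p\cdot\D\,a_\mu=p^\nu F_{\nu\mu}\,,\qquad 2i\,p\cdot\D\,Y_{j+1}=-QY_j\,,\qquad Y_0=1\,,
\eeq
with $a_\mu$ and $Y_{j\ge1}$ vanishing in the past. These are linear ordinary differential equations along light rays, so they have unique smooth solutions. The Wilson line $U$ that starts in the past is unitary and satisfies $p\cdot\pi\,U=0$ exactly. The retarded mode functions of $H_s$ are $e^{-ip\cdot x}YU$, where $(2i\Delta+Q)Y=0$ and $Y=1$ in the past.

We take the matrix element of $\delta H=\{\pi^\mu,\delta A_\mu\}+2M^{\nu\mu}\D_\nu\delta A_\mu$ between these modes. For quarks this is the Gordon decomposition of the Dirac current. The factor $U$ cancels, and the exact medium part of the one-loop current is
\begin{align}
j^{\mu a}&=g\int_{\bf p}\frac1{2\ap}\tr T^a\Big\{n_gJ_g^\mu+\tfrac12NJ_q^\mu-2n_gJ_c^\mu\Big\}\,,\nonumber\\
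J^\mu&=Z^\mu\bar Y+Y\bar Z^\mu+2M^{\mu\nu}\D_\nu(Y\bar Y)\,,\qquad Z^\mu=(p^\mu+P^\mu)Y\,.
\label{J}
\end{align}
Inserting $Y=\sum_jY_j$ gives $J^\mu=2p^\mu+\sum_{j\ge0}J_j^\mu$, with $J_j$ of order $p^{-j}$. The first term has no color component. By the argument of Sec.~\ref{sec:action}, the Taylor coefficients of this current in $A$ are the retarded variations of (\ref{main}). Comparing powers of $p$, the same holds for each $j$ separately.

At lowest order $Y_1+\bar Y_1=-\varphi$, so that $J_0^\mu=2(a^\mu-p^\mu\varphi)$. Differentiating (\ref{a}) with respect to $p$ gives $\partial a^\beta/\partial p^\beta=-\varphi$, and therefore
\beq
J_0^\mu=2\,\frac\partial{\partial p^\beta}\big(p^\mu a^\beta\big)\,.
\eeq
This is the integrand of the linearized Vlasov current after the partial integration performed in Ref.~\cite{MRS}. We thus have a short proof of the leading-order equivalence, and (\ref{transport}) extends it to every order.

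The truncation error can be bounded by the standard argument of geometrical optics \cite{Lax}. The remainder $\chi=e^{-ip\cdot x}\big(Y-\sum_{j\le L}Y_j\big)U$ vanishes in the past and obeys
\beq
H\chi=-e^{-ip\cdot x}(QY_L)\,U\,.
\eeq
On a finite time interval, $(QY_L)U$ is $\ap^{-L}$ times a smooth function of $x$ and $\hat{\bf p}={\bf p}/\ap$ with bounded spatial support. The operator $H$ is a wave operator whose coefficients are smooth and independent of $p$. The energy inequality therefore bounds the Sobolev norm of order $r$ of $\chi$ by a constant times $\ap^{r-L}$. By Sobolev embedding, the derivatives of $Y-\sum_{j\le L}Y_j$ up to order $r$ are $O(\ap^{r+2-L})$ pointwise. We choose $L$ large and note that each $Y_j$ is itself $O(\ap^{-j})$. This gives, for every $l$,
\beq
J^\mu-2p^\mu-\sum_{j\le l}J_j^\mu=O(\ap^{-l-1})
\eeq
as $\ap\to\infty$, uniformly in $\hat{\bf p}$ and on finite time intervals. The constant depends on the field and on the interval. The expansion thus remains valid when $gA$ is of the order of $k$, where all $n$-point functions contribute equally.

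\section{Local forms}

In two situations the corrections become local. Both also provide checks of (\ref{l2}) and (\ref{sigma}).

Consider first non-commuting fields $A_\mu(\zeta)$ which depend only on $\zeta=\nu\cdot x$, with $\nu\cdot A=0$. For such fields the leading-order action is known to be quadratic \cite{AL}. Let $\eta=\nu^2$, $\omega=p\cdot\nu\ne0$ and $s=p\cdot A/\omega$, and denote $d/d\zeta$ by a prime. Direct substitution into (\ref{a}) and (\ref{defs}) shows that
\beq
a_\mu=A_\mu-\nu_\mu s\,,\qquad a^2=A^2+\eta s^2\,,\qquad
\nabla_\mu=\frac{\nu_\mu}\omega\,\Delta\,,\qquad\varphi=-\frac{\eta s}\omega\,.
\eeq
The fields $u$ and $\Phi$ are still nonlocal. However, under the trace $ia^\mu[\nabla_\mu u,u]$ cancels $ia^2[\varphi,u]$, and the two commutator terms in $\sigma$ cancel each other. After one partial integration we find
\beq\label{oneD}
\tr(\ell_2+h^2\sigma)=\frac\eta{4\omega^2}\tr\Big[\eta^2s'^2+(a^2)^2+4\eta s^2a^2+2h^2F_{\mu\nu}F^{\mu\nu}\Big]\,.
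\eeq

Locality in fact persists to all orders, as follows from the Riccati method familiar from trace formulas for the Schr\"odinger operator \cite{ZF}. Here $H_p=\eta(i\partial_\zeta)^2+2i\omega\partial_\zeta+2\omega s+A^2+E$. Let $y$ solve
\beq\label{ric}
\eta(iy'+y^2)+2\omega(y+s)+A^2+E=0\,,
\eeq
including its top term, and let $iX'=yX-c$, where $c$ is a top term. Then $H_pX=-2\omega c$. Since $\tr X'X^{-1}$ is a total derivative, $\int_x\tr c=\int_x\tr y$. By (\ref{TX}) and (\ref{ric}),
\beq
\tr{\cal T}_H=-2\omega\int_x\tr y=\int_x\tr\big(A^2+\eta y^2\big)\,.
\eeq
Iterating (\ref{ric}) in $1/\omega$ involves only products and derivatives:
\beq
y_0=-s\,,\qquad y_1=-\frac{b-i\eta s'}{2\omega}\,,\qquad
y_2=-\frac\eta{2\omega}\big(iy_1'-\{s,y_1\}\big)\,,\quad\dots
\eeq
Every order is therefore local. The second order, $\eta\tr(y_1^2-2sy_2)$, equals $\eta\tr(b^2+\eta^2s'^2+4\eta s^2b)/4\omega^2$ up to a total derivative, which confirms (\ref{oneD}) independently. For light-like $\nu$ all power corrections vanish. These formulas hold for each ${\bf p}$ with $p\cdot\nu\neq0$. If the distribution contains resonant partons with $p\cdot\nu=0$, the momentum integral has to be taken with the retarded prescription.

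The second situation is the isotropic plasma. Let $\langle\cdots\rangle$ denote the average over $\hat{\bf p}$. In three spatial dimensions,
\beq\label{avg}
\Big\langle\int_x\tr(\ell_2+h^2\sigma)\Big\rangle=\frac{4h^2-\frac13}{8\,{\bf p}^2}\int_x\tr F_{\mu\nu}F^{\mu\nu}\,.
\eeq
This is the relation between $\ln T$ terms and ultraviolet divergences discussed in Ref.~\cite{BF}, and it can be seen as follows. Take the vacuum vertices of $\frac i2\Tr\ln H_s$ at imaginary external frequencies and integrate over the loop energy by residues. After shifts of the spatial loop momentum, which dimensional regularization allows, the result is $\int_{\bf p}\tr{\cal T}_{H_s}/(4\ap)$. Its logarithmic divergence comes from the term $j=2$ alone. The same divergence is known to be $(\ln\Lambda/16\pi^2)\int_x\tr(\frac12E^2-\frac1{12}F^2)$ \cite{Vas}. Comparing the two gives (\ref{avg}), which extends to retarded vertices by analyticity.

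One can test (\ref{avg}) on (\ref{oneD}) with $\nu=(1,{\bf 0})$. Averaging the products of two and four unit vectors gives $\langle\tr\ell_2\rangle=\tr(2\dot A_i^2+[A_i,A_j]^2)/(24\,{\bf p}^2)$. This is $-\tr F^2/(24\,{\bf p}^2)$, including its quartic term.

For isotropic distributions that vanish at small momenta, the order $1/p^2$ of ${\cal L}^{(A)}$ is thus only a charge renormalization. In equilibrium the radial integral has a pole at $d=3$, and the $O(d-3)$ part of the angular average leaves nonlocal terms, as found for the self-energies in Refs.~\cite{CMS,Ekstedt,Gorda}. Equation (\ref{Lglue}) in $d$ dimensions determines these terms for all gluon vertices. In an anisotropic plasma, nonlocal terms arise already in $d=3$, weighted by the direction-dependent part of the moments $\int d\ap\,n({\bf p})/\ap$.

As an example, take Fermi-Dirac distributions evaluated at $\lambda\ap$ with $\lambda=(1+\xi\hat p_z^2)^{1/2}$ \cite{RS}. Frullani's integral gives $\int_0^\infty(dq/q)\,[n(\lambda q)-n(q)]=-n(0)\ln\lambda$, and $n(0)+\bar n(0)=1$. The anisotropy therefore changes the quark-loop term of order $1/p^2$ by
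\beq
-\frac{N_f}{4\pi^2}\Big\langle\ln(1+\xi\hat p_z^2)\;{\bf p}^2\tr_F\big(\ell_2+\tfrac14\sigma\big)\Big\rangle\,,
\eeq
independently of the temperature and the chemical potential.

\section{Vertex functions}

We now extract the lowest vertices, compare them with known results, and verify the Ward-Takahashi identity. For a plane wave with momentum $k$ and polarization $\varepsilon$ we write
\beq
\omega=p\cdot k\,,\qquad z=\frac{p\cdot\varepsilon}\omega\,,\qquad e=\varepsilon-zk\,,\qquad
\varphi=\frac{k\cdot e}\omega\,,\qquad f^{\mu\nu}=k^\mu e^\nu-k^\nu e^\mu\,.
\eeq
The vector $e$ is the polarization of $a_\mu$ at first order in $A$.

\subsection{Self-Energies}

At second order in $A$, summing the series gives $\tr QY=\tr[a^2-(b-i\Delta\varphi)(2\omega+k^2)^{-1}(b+i\Delta\varphi)]$. After symmetrizing in $k\to-k$, a parton of helicity $\pm h$ contributes $\tr A(-k)K_h(k)A(k)$ to the braces in (\ref{Lglue}), where
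\beq\label{K}
\varepsilon K_h\varepsilon'=e\cdot e'+\frac{k^2}{4\omega^2-k^4}\Big[(1-4h^2)(k\cdot e)(k\cdot e')+4h^2k^2\,e\cdot e'\Big]\,.
\eeq
The polarization tensor is $\Pi=-g^2\int_{\bf p}[2N_cn_gK_1+N_f(n+\bar n)K_{1/2}]/\ap$. Its leading term is that of Refs.~\cite{MT,MRS}. For $h=1/2$, Eq.~(\ref{K}) is the leading term multiplied by $\sum_r(k^4/4\omega^2)^r$, in agreement with the photon result of Ref.~\cite{CMS} to all orders.

Setting $A=0$ in (\ref{Lquark}) and writing it as $-\bar\Psi\Sigma\Psi$ for a Dirac field, we obtain
\beq
\Sigma(k)=g^2C_F\int_{\bf p}\frac1\ap\bigg[\frac{n\,\gamma\cdot p}{2\omega-k^2}+\frac{\bar n\,\gamma\cdot p}{2\omega+k^2}
+n_g\,\frac{4\omega\,\gamma\cdot p-2k^2\,\gamma\cdot k}{4\omega^2-k^4}\bigg]\,.
\eeq
At order $1/p^2$ this contains the two structures $k^4\gamma\cdot p/\omega^3$ and $k^2\gamma\cdot k/\omega^2$ found in Ref.~\cite{CMS}.

\subsection{Triple-Gluon Vertex}

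By (\ref{P}), conjugation with $U$ turns $\nabla$ into $\partial$ and $a$ into the axial-gauge field $\hat a=U^{-1}\pi U$. With $U=e^{i\vartheta}$ and $\vartheta=(p\cdot\partial)^{-1}p\cdot A+O(A^2)$,
\beq
\hat a=A-\partial\vartheta+i\big[A-\tfrac12\partial\vartheta,\vartheta\big]+O(A^3)\,.
\eeq
Take $A=\sum_{i=1}^3T_i\,\varepsilon_ie^{-ik_i\cdot x}$. Up to a gradient, the part of $\hat a$ bilinear in waves 2 and 3 is $-[T_2,T_3]\,r_{23}$, where
\beq
r_{23}=\big(\varepsilon_2-\tfrac12z_2k_2\big)z_3-\big(\varepsilon_3-\tfrac12z_3k_3\big)z_2\,.
\eeq
There are two kinds of contributions to the vertex. One comes from the terms of $\ell_2+h^2\sigma$ that are cubic in $\hat a$, with $F_{\mu\nu}=\partial_\mu\hat a_\nu-\partial_\nu\hat a_\mu-i[\hat a_\mu,\hat a_\nu]$. The other comes from inserting $r_{23}$ into the quadratic term. The kernel $K^{(2)}$ of that term is the part of (\ref{K}) of order $1/p^2$, and it annihilates gradients. The trilinear part of $\tr(\ell_2+h^2\sigma)$ is then $\tr(T_1[T_2,T_3])\,\Gamma$, with
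\begin{align}
\Gamma=\sum_{\rm cyclic}\bigg\{&\frac14\,e_1\cdot(k_2-k_3)\,\varphi_2\varphi_3
-2h^2\,\frac{k_1^2}{\omega_1^2}\,e_{2\mu}f_1^{\mu\nu}e_{3\nu}
-2\,\varepsilon_1K^{(2)}(k_1)\,r_{23}\nonumber\\
&+\frac{h^2}2\,\frac{f_{2\mu\nu}f_3^{\mu\nu}}{\omega_2\omega_3}
\Big[e_1\cdot(k_2-k_3)+\varphi_1(\omega_3-\omega_2)\Big]\bigg\}\,.
\label{G3}
\end{align}
The correction to the vertex follows by integrating over ${\bf p}$ with the weights in (\ref{Lglue}).

To check the Ward-Takahashi identity we put $\varepsilon_1=k_1$. Then $z_1=1$, while $e_1$, $\varphi_1$ and $f_1$ vanish, so only the terms with $K^{(2)}$ survive. Using momentum conservation, $r_{31}=\varepsilon_3+\frac12z_3k_2$ and $r_{12}=-\varepsilon_2-\frac12z_2k_3$. Since $K^{(2)}$ is transverse,
\beq
\Gamma\big|_{\varepsilon_1=k_1}=2\,\varepsilon_2\big[K^{(2)}(k_3)-K^{(2)}(k_2)\big]\varepsilon_3\,,
\eeq
as gauge invariance requires.

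\section{Conclusions and Discussions}

We have shown that the hard-loop action of an anisotropic plasma is the first term of the manifestly gauge-invariant series (\ref{main}), which generates the medium-dependent one-loop retarded vertices for any number of soft gluons and quarks. Only one kind of nonlocality occurs at any order, namely the inverse line derivative $(p\cdot\D)^{-1}$ that is already present at leading order. The gluonic terms through order $1/p^2$ are given by (\ref{Lglue})--(\ref{sigma}), and the terms bilinear in the quark field by (\ref{Lquark}). In equilibrium these expressions extend the power corrections of Refs.~\cite{CMS,Ekstedt,Gorda} from self-energies to all $n$-point functions.

Our results are restricted to one loop and to homogeneous, unpolarized plasmas. For momenta of order $gT$ in equilibrium, the two-loop hard contributions \cite{Ekstedt,Gorda} are of the same order as the $1/p^2$ terms, and loops of soft gluons can be larger. Neither has been computed here. Although the action is invariant under gauge transformations of the soft fields, its off-shell vertices beyond leading order can depend on the gauge fixing of the hard gluons, as the self-energies do \cite{CMS,Gorda}. They must be combined with other contributions computed in the same gauge. The pure quark-loop terms are free of this dependence.

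The transport equations (\ref{transport}) have the same streaming operator as the hard-loop equations, and at each order they depend on $\ap$ only through an overall power. The corrected current therefore requires only radial moments of the distributions and finitely many fields of $x$ and $\hat{\bf p}$. It could be used to follow the onset of the back-reaction of an unstable field on the hard partons. Whether these terms change the late-time behavior of non-abelian instabilities is a question that our finite-time estimate leaves open.

\end{document}
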